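\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\AEF}{\A^{(e)}_{\mathrm{EF}}}
\newcommand{\ARP}{\A^{(r)}_{\mathrm{RP}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\EFRev}{\mathrm{EFRev}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Single}{\textsc{Single}}
\newcommand{\Rest}{\textsc{Rest}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{A Short Proof that Simultaneous Auctions are\\
Approximately Revenue-Optimal for Subadditive Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

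\begin{document}
\maketitle

\begin{abstract}
We consider the sale of several items to bidders whose valuations are subadditive over
independent items. Cai, Chen and Wu~\cite{CCW} proved that a $c$-efficient simultaneous
auction, equipped with either personalized entry fees or personalized reserve prices,
earns a constant fraction of the optimal revenue. Their argument relies on the duality
benchmark of Cai and Zhao~\cite{CZ}, two nested core-tail decompositions, and a
concentration inequality for Lipschitz subadditive functions.

We give a short, self-contained proof that needs none of these. It rests on two
elementary facts. First, a bidder's payment in any incentive compatible mechanism is at
most twice the sum of a posted-price revenue from any one item and her value for the
other items she receives. Second, once a well-chosen item is deleted, the expected value
of a subadditive function of independent items is at most four times its grand-bundle
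revenue. The constants improve as well: for simultaneous first-price and all-pay
auctions, the approximation ratio falls from $231$ to $36$.
\end{abstract}

\section{Introduction}

The revenue-optimal way to sell one item has been known since Myerson~\cite{Myerson}.
With several items, the optimal mechanism can be intractable to find even for one
buyer~\cite{DDT}. A large literature therefore looks for simple mechanisms that earn a
constant fraction of the optimum when items are
independent~\cite{CHK,CHMS,HN,LY,BILW,Yao,RW,CDW,CM,CZ}.

For many bidders with subadditive valuations, the first such guarantee is due to Cai,
Chen and Wu~\cite{CCW}. They auction all items at once, for instance by first-price
auctions, and add either entry fees or reserve prices. The mechanisms are simple, but
their analysis is long. It begins with an upper bound on the optimal revenue
from~\cite{CZ}, which is itself obtained by modifying the valuations and constructing a
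Lagrangian dual. Three families of thresholds then cut the values into a tail, a core,
and a second core inside the first. The innermost piece is shown to be Lipschitz so that
a concentration inequality applies, and every threshold must be paid for separately.
This suggests the following question.
\begin{equation}\tag{$*$}\label{eq:question}
\begin{gathered}
\emph{Does the revenue guarantee follow \textbf{directly from the incentive constraints},}\\
\emph{without duality, truncation, or a concentration theorem?}
\end{gathered}
\end{equation}

\subsection{Our Contributions}

We answer~\eqref{eq:question} in the affirmative, for the same two mechanisms and the
same class of auctions.

\medskip
\noindent\hfill\begin{minipage}{0.94\textwidth}
\textbf{Main Contribution:} We prove from first principles that, for a $c$-efficient
simultaneous auction, the optimal revenue is at most $11/c$ times the revenue with
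suitable entry fees plus $14$ times the revenue with suitable reserve prices
(Theorem~\ref{thm:main}). This implies the main theorem of~\cite{CCW}, whose
coefficients are $21/c$ and $87+51/c$.
\end{minipage}\hfill\null
\medskip

The proof consists of Section~\ref{sec:proof} and two short lemmas about equilibria
(Section~\ref{sec:equilibria}). It invokes no earlier result on mechanism design, and it
treats discrete and continuous distributions alike. As in~\cite{CCW}, the entry fees are
tailored to a given equilibrium of the underlying auction, while the reserve prices work
at every equilibrium. One hypothesis that is tacit in~\cite{CCW} is explicit here: a
bidder must be able to compete for an item without risking more than its reserve. The
usual auction formats allow this, and the theorem is false if the hypothesis is dropped
(Remark~\ref{rem:safe}).

\paragraph{Our Techniques.}
Take any incentive compatible mechanism, a bidder and an item $j$. Record, for each
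report, only the payment and the probability of receiving $j$. Half the slope of the
lower convex envelope of these points defines a random price for $j$, and two
inequalities bound the bidder's payment by this price and her value for the other items
she receives (Lemma~\ref{lem:oneitem}). The bound holds for \emph{every} type and
\emph{every} $j$. We may therefore choose $j$ afterwards, as an arbitrary function of the
type.

We choose the item whose deletion lowers the bidder's auction utility the most. If the
remaining utility exceeds $2x$, then both a prefix and the complementary suffix of the
item list yield utility above $x$. By independence, this \emph{squares} the tail
probability, so an entry fee recovers the remaining utility up to a factor of about four
(Lemma~\ref{lem:delete}). No values need to be truncated. The sales at the random prices
form a fractional matching between bidders and items, and reserve prices recover them.
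Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering
\caption{Ingredients and guarantees of the two proofs}\label{tab:compare}
\begin{tabular}{|l|c|c|}
\hline
 & Cai, Chen and Wu~\cite{CCW} & This paper\\ \hline
Upper bound on the optimum & duality benchmark of~\cite{CZ} & Lemma~\ref{lem:oneitem}\\ \hline
Truncation thresholds & three families & none\\ \hline
Probabilistic tool & Lipschitz concentration~\cite{Schechtman,CZ} & Lemma~\ref{lem:delete}\\ \hline
Coefficients & $21/c$ and $87+51/c$ & $11/c$ and $14$\\ \hline
Ratio for first-price and all-pay & $231$ & $36$\\ \hline
\end{tabular}
\end{table}

\subsection{Additional Related Work}

\paragraph{Simple vs.\ optimal.}
Rubinstein and Weinberg~\cite{RW} obtained a constant approximation for one subadditive
buyer, using the core-tail method of~\cite{LY,BILW}. For many subadditive bidders,
sequential mechanisms were shown to achieve $O(\log m)$~\cite{CZ} and then
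$O(\log\log m)$~\cite{DKL}, where $m$ is the number of items. Simultaneous auctions with
entry fees were analyzed for additive bidders by Daskalakis et al.~\cite{DFLSV}. We know
of no proof of the theorem of~\cite{CCW} other than the original one.

\paragraph{Recent analyses for one additive buyer.}
Huang~\cite{Huang} and Giannakopoulos and Hahn~\cite{GH} have sharply improved the
constants for a single additive buyer. Huang's proof also avoids duality and core-tail
decompositions. It compares revenue with the smaller of two independent bundle values,
so the integral that ends our Lemma~\ref{lem:delete} appears there too. His argument
sums one-item estimates over all items and uses additivity. Cai, Li and Wu~\cite{CLW}
use a similar two-sample minimum to study consumer surplus for submodular buyers.

\paragraph{Sources of our ideas.}
The mechanisms, the notion of $c$-efficiency, and its use to convert value into utility
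come from~\cite{CCW}. Our lemmas about equilibria are variants of theirs. Treating one
item by prices and the others by value goes back to~\cite{HN,CDW}. Discounting prices to
absorb an error in the incentive constraints is an idea attributed to Nisan
(see~\cite{CHK}), and versions of it are applied to subadditive buyers in~\cite{RW,CZ}.
Scaling down a fractional matching of sales is standard in ex-ante
relaxations~\cite{CHMS,Alaei}. The first-passage argument in Lemma~\ref{lem:delete} is
the one behind the Hoffmann-J{\o}rgensen inequality~\cite{HJ}. Our contribution is the
form of Lemmas~\ref{lem:oneitem} and~\ref{lem:delete}, and the observation that together
they suffice.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Types and Valuation Functions.}
There are $n$ bidders and $m$ items. Bidder $i$ has type $t_i=(t_{ij})_{j\in[m]}$, and
the $nm$ coordinates $t_{ij}$ are independent, with joint distribution $D$. Her value for
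a set $S$ is $v_i(t_i,S)\in[0,\infty)$, with $v_i(t_i,\emptyset)=0$. We abbreviate
$V_{ij}=v_i(t_i,\{j\})$. Valuations, strategies and mechanisms are measurable.

\begin{definition}[\cite{RW}]\label{def:sub}
The valuation $v_i$ is \emph{subadditive over independent items} if $v_i(t_i,S)$ depends
on $t_i$ only through $(t_{ij})_{j\in S}$, is nondecreasing in $S$, and satisfies
$v_i(t_i,S\cup T)\le v_i(t_i,S)+v_i(t_i,T)$ for all $S,T$.
\end{definition}

\paragraph{The Benchmark.}
$\OPT(D)$ is the supremum of the expected revenue over randomized mechanisms that are
Bayesian incentive compatible (BIC) and interim individually rational. We take it to be
finite, as it always is for finite type spaces.

\paragraph{Simultaneous Auctions.}
A simultaneous auction $\A$ runs an independent, possibly randomized, auction $\A_j$ for
each item $j$. Bidder $i$ submits $b_i\in(\mathbb{R}_{\ge0}\cup\{\perp\})^m$, and $\A_j$
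sees only the $j$-th coordinates. The bid $\perp$ means abstention and never wins. We
write $W_i(b)$ for the set of items that $i$ wins and $p_{ij}(b)$ for her payment in
$\A_j$. Utility is value minus total payment.

We assume that $\A$ has \emph{safe bids}: for all $i$, $j$ and $x>0$, there is a bid
other than $\perp$ with which $i$ pays at most $x$ if she wins $\A_j$ and nothing if she
loses. The bid $0$ is safe whenever payments never exceed bids. This covers the
simultaneous first-price auction (S1A), where the highest bidder on each item wins and
pays her bid, and the simultaneous all-pay auction (SAP), where the losers also pay their
bids.

In a Bayes-Nash equilibrium $s$, every type $t_i$ draws its bid from a distribution
$s_i(t_i)$ over best responses. We write $\Rev^{(s)}(\A,S)$ for the expected payments
collected on the items of $S$, and $\Rev^{(s)}(\cdot)$ for the total expected revenue of
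a mechanism.

\section{The Mechanisms and Main Theorem}

\subsection{The Mechanisms}

Both mechanisms are those of~\cite{CCW}.

\paragraph{Simultaneous Auctions with Entry Fees.}
In $\AEF$, bidder $i$ submits a bid vector and says whether she accepts the fee
$e_i\ge0$. Her fee is waived, independently, with probability $\delta=0.01$. The auction
$\A$ is run on all bids. A bidder who faces a positive fee that she has refused gets
nothing and pays nothing. Every other bidder receives her outcome in $\A$ and also pays
her fee, unless it was waived. We identify an equilibrium of $\AEF$ with its bids. Our
bounds hold however ties in the entry decision are resolved.

\paragraph{Simultaneous Auctions with Reserve Prices.}
In $\ARP$, the allocation and the losers' payments are those of $\A$. If bidder $i$ wins
item $j$, she pays $\max\{p_{ij}(b),r_{ij}\}$ for it.

\subsection{Main Theorem}

Fix an equilibrium $s$ of $\A$. The best utility that type $t_i$ can get from the items
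of $S$ is
\begin{equation}\label{eq:mu}
\mu_i(t_i,S)=\sup_{b_i}\ \E\Big[v_i\big(t_i,W_i(b)\cap S\big)-\sum_{j\in S}p_{ij}(b)\Big],
\end{equation}
where the opponents' types follow $D$ and their bids follow $s$.\footnote{This is a
supremum of affine functions of the finite vector $(v_i(t_i,T))_{T\subseteq[m]}$, so it
is measurable in $t_i$.} In particular, $\mu_i(t_i,[m])$ is her equilibrium utility.

\begin{definition}[$c$-efficiency~\cite{CCW}]\label{def:eff}
For $c>0$, the auction $\A$ is \emph{$c$-efficient} at $s$ if
\begin{enumerate}
\item payments are nonnegative, and $\perp$ costs nothing;
\item each item goes to a highest bidder, unless everyone abstains on it;
\item $\mu_i(t_i,S)+\Rev^{(s)}(\A,S)\ge c\cdot v_i(t_i,S)$ for all $i$, $t_i$ and
$S\subseteq[m]$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let the valuations be subadditive over independent items, and let $\A$ be $c$-efficient
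at a Bayes-Nash equilibrium $s$. There are entry fees $e$ and reserve prices $r$ such
that, for every Bayes-Nash equilibrium $s'$ of $\ARP$,
\[
\OPT(D)\le\frac{11}{c}\cdot\Rev^{(s)}\big(\AEF\big)+14\cdot\Rev^{(s')}\big(\ARP\big).
\]
Moreover, $\AEF$ has the same equilibria as $\A$, including $s$.
\end{theorem}

\begin{remark}\label{rem:safe}
Safe bids are not listed among the hypotheses in~\cite{CCW}, but the proof of Lemma~4.3
there relies on them: it takes a bid equal to the reserve to give nonnegative utility to
a bidder whose value meets the reserve. Some such assumption is unavoidable.
Example~\ref{ex:safe} satisfies all the other hypotheses and violates the conclusion,
even with the constants of~\cite{CCW}.
\end{remark}

The next lemma is from~\cite{CCW} and uses an argument of Feldman et al.~\cite{FFGL}. It
is needed only for the corollary, and Appendix~\ref{app:half} reproduces its proof.

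\begin{lemma}\label{lem:half}
For subadditive bidders, S1A and SAP are $\frac12$-efficient at every equilibrium.
\end{lemma}

\begin{corollary}
If $\A$ is S1A or SAP, then Theorem~\ref{thm:main} holds at every equilibrium $s$, with
coefficients $22$ and $14$. The better of the two mechanisms therefore earns at least
$\OPT(D)/36$.
\end{corollary}

\section{Equilibria of the Mechanisms}\label{sec:equilibria}

From now on, the hypotheses of Theorem~\ref{thm:main} are in force. For each mechanism we
define a quantity that it can earn. The two lemmas are proved in
Appendix~\ref{app:equilibria}.

\subsection{Mechanisms with Entry Fees}

An entry fee acts as a posted price for the bidder's equilibrium utility.

\begin{definition}
Let $B_i=\sup_{x\ge0}x\cdot\Pr[\mu_i(t_i,[m])>x]$ and $\EFRev=\sum_iB_i$.
\end{definition}

\begin{lemma}\label{lem:entry}
For all fees $e$, the mechanisms $\A$ and $\AEF$ have the same equilibria. For every
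$\gamma<(1-\delta)\EFRev$, there are fees $e$ with
$\Rev^{(s)}(\AEF)\ge\max\{\gamma,\Rev^{(s)}(\A)\}$.
\end{lemma}

\subsection{Mechanisms with Reserve Prices}

A reserve is collected when the bidder can afford no other item and no rival can afford
this one.

\begin{definition}
Given $r\in(0,\infty]^{n\times m}$, call the pair $(i,j)$ \emph{active} if
$V_{ij}\ge r_{ij}$. Call it \emph{isolated} if it is active and no other active pair
contains bidder $i$ or item $j$. With the convention $\infty\cdot0=0$, let
\[
\Iso(r)=\sum_{i,j}r_{ij}\cdot\Pr[(i,j)\text{ is isolated}],
\qquad \Iso^*=\sup_r\Iso(r).
\]
\end{definition}

\begin{lemma}\label{lem:reserve}
For every $\gamma<\Iso^*$, there are finite reserve prices $r$ such that every
equilibrium of $\ARP$ has revenue at least $\gamma$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix a BIC and interim individually rational mechanism $M$. Let $X_i$ be the random set
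that $M$ gives to bidder $i$ under truthful reports. Let $P_i(t_i)$ be her interim
payment, and let $\pi_{ij}(t_i)=\Pr[j\in X_i\mid t_i]$. We first bound her payment by
looking at a single item.

\begin{lemma}\label{lem:oneitem}
For every bidder $i$ and item $j$, there is a nondecreasing function
$\rho_{ij}:[0,1]\to[0,\infty]$ such that, for every type $t_i$,
\[
P_i(t_i)\le2\int_0^{\pi_{ij}(t_i)}\rho_{ij}(a)\cdot\one[\rho_{ij}(a)\le V_{ij}]\,da
+2\,\E\big[v_i(t_i,X_i\setminus\{j\})\mid t_i\big].
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ consist of $(0,0)$ and the points $(\pi_{ij}(t_i'),P_i(t_i'))$ for all
reports $t_i'$. Let $h$ be the pointwise supremum, on $[0,1]$, of the nondecreasing
affine functions that lie weakly below every point of $\Gamma$. Set $\rho_{ij}=h'/2$,
where $h'$ is the right derivative, taken to be $\infty$ where it is undefined.

Fix $t_i$, and write $x=V_{ij}$, $\pi=\pi_{ij}(t_i)$, $P=P_i(t_i)$ and
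$\omega=\E[v_i(t_i,X_i\setminus\{j\})\mid t_i]$. By subadditivity, her truthful utility
is at most $x\pi+\omega-P$. By monotonicity, the option corresponding to
$(a,p)\in\Gamma$ gives her at least $xa-p$. Incentive compatibility and individual
rationality thus give $x\pi+\omega-P\ge xa-p$. In other words, the line
$a\mapsto P-\omega-x(\pi-a)$ lies below $\Gamma$, and so
\begin{equation}\label{eq:line}
h(a)\ge P-\omega-x(\pi-a)\qquad\text{for all }a\in[0,1].
\end{equation}
By its definition, $h$ is convex, nondecreasing and lower semicontinuous, with
$h(0)\le0$ and $h(\pi)\le P$. It is therefore finite and continuous on $[0,\pi]$, and is
the integral of $h'$ there.

Choose $a^*\in[0,\pi]$ so that $h'\le2x$ on $(0,a^*)$ and $h'>2x$ on $(a^*,\pi)$. Using
first this choice and then~\eqref{eq:line},
\[
P-h(a^*)\ \ge\ h(\pi)-h(a^*)\ \ge\ 2x(\pi-a^*)\ \ge\ 2\big(P-\omega-h(a^*)\big).
\]
Hence $P\le h(a^*)+2\omega$. Finally, $h(a^*)\le\int_0^{a^*}h'(a)\,da$, and this is the
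first term of the claimed bound.
\end{proof}

We apply the lemma to the item that matters most for the bidder's utility in $\A$.

\begin{definition}
Let $j_i=j_i(t_i)$ be the first item $j$ that minimizes $\mu_i(t_i,[m]\setminus\{j\})$.
Let $a$ be uniform on $[0,1]$ and independent of the types, and consider the events
\[
F_{ij}=\big\{\,j_i=j,\quad a<\pi_{ij}(t_i),\quad 0<\rho_{ij}(a)\le V_{ij}\,\big\}.
\]
Define
\[
\Single=\sum_{i,j}\E\big[\rho_{ij}(a)\cdot\one_{F_{ij}}\big],
\qquad
\Rest=\sum_i\E\big[v_i(t_i,X_i\setminus\{j_i\})\big].
\]
\end{definition}

Taking $j=j_i(t_i)$ in Lemma~\ref{lem:oneitem}, averaging over types and summing over
bidders gives
\begin{equation}\label{eq:decomp}
\Rev(M)\le2\cdot\Single+2\cdot\Rest.
\end{equation}
The next two lemmas bound these terms.

\begin{lemma}\label{lem:single}
$\Single\le\frac{27}{4}\cdot\Iso^*$.
\end{lemma}

\begin{lemma}\label{lem:rest}
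$c\cdot\Rest\le4\cdot\EFRev+\Rev^{(s)}(\A)$.
\end{lemma}

\subsection{The Analysis of \textsc{Single}}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
Each type selects one item, and $M$ allocates each item at most once. Therefore
\begin{equation}\label{eq:matching}
\sum_j\Pr[F_{ij}]\le1\quad\text{for all }i,
\qquad
\sum_i\Pr[F_{ij}]\le\sum_i\E[\pi_{ij}(t_i)]\le1\quad\text{for all }j.
\end{equation}
We draw the reserves at random, independently of one another and of the types. For the
pair $(i,j)$, draw a fresh uniform $a$, and set $r_{ij}=\rho_{ij}(a)$ with probability
\[
\frac13\cdot\frac{\Pr[F_{ij}\mid a]}{\Pr[V_{ij}\ge\rho_{ij}(a)\mid a]}
\qquad(\text{where }0/0=0).
\]
Otherwise set $r_{ij}=\infty$. The displayed number is at most $1/3$, because $F_{ij}$
implies $V_{ij}\ge\rho_{ij}(a)$. By construction $r_{ij}>0$, and
\[
\Pr[(i,j)\text{ is active}]=\tfrac13\Pr[F_{ij}],
\qquad
\E\big[r_{ij}\cdot\one[(i,j)\text{ is active}]\big]
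=\tfrac13\E\big[\rho_{ij}(a)\cdot\one_{F_{ij}}\big].
\]
By~\eqref{eq:matching} and a union bound, with probability at least $2/3$ no other pair
containing $i$ is active. The same holds for the other pairs containing $j$. These two
events and $(r_{ij},V_{ij})$ are mutually independent, since they involve disjoint sets
of pairs. Hence
$\Iso^*\ge\E_r[\Iso(r)]\ge\frac13\cdot\frac23\cdot\frac23\cdot\Single$.
\end{proof}

\subsection{The Analysis of \textsc{Rest}}

We use three immediate consequences of~\eqref{eq:mu}. First, $\mu_i(t_i,S)$ depends only
on $(t_{ij})_{j\in S}$, and it is zero for $S=\emptyset$. Second, it is nondecreasing in
$S$, because the bidder can abstain on additional items. Third,
$\mu_i(t_i,S\cup T)\le\mu_i(t_i,S)+\mu_i(t_i,T)$ for disjoint $S$ and $T$, because for
each bid vector the value is subadditive and the payments add.

\begin{lemma}\label{lem:delete}
For every bidder $i$, \ $\E\big[\min_j\mu_i(t_i,[m]\setminus\{j\})\big]\le4B_i$.
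\end{lemma}

\begin{proof}
Write $f(S)=\mu_i(t_i,S)$ and $Z=\min_jf([m]\setminus\{j\})$. Fix $x>0$, and let $K$ be
the first index $k$ with $f(\{1,\dots,k\})>x$, if there is one. Suppose that $Z>2x$.
Then $f([m])>2x$, so $K$ exists, and
\[
2x<f([m]\setminus\{K\})\le f(\{1,\dots,K-1\})+f(\{K+1,\dots,m\})
\le x+f(\{K+1,\dots,m\}).
\]
The event $K=k$ depends only on $t_{i1},\dots,t_{ik}$, so it is independent of
$f(\{k+1,\dots,m\})$. By monotonicity,
\[
\Pr[Z>2x]\le\sum_k\Pr[K=k]\cdot\Pr[f(\{k+1,\dots,m\})>x]\le\Pr[f([m])>x]^2.
\]
Since $\Pr[f([m])>x]\le B_i/x$, we conclude that
\[
\E[Z]=2\int_0^\infty\Pr[Z>2x]\,dx\le2\int_0^\infty\min\{1,B_i/x\}^2\,dx=4B_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rest}]
Apply $c$-efficiency to the realized set $X_i\setminus\{j_i\}$. By monotonicity and the
choice of $j_i$,
\[
c\cdot v_i(t_i,X_i\setminus\{j_i\})\le\min_j\mu_i(t_i,[m]\setminus\{j\})+\Rev^{(s)}(\A,X_i).
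\]
The sets $X_i$ are disjoint, so $\sum_i\Rev^{(s)}(\A,X_i)\le\Rev^{(s)}(\A)$. Now sum over
$i$, take expectations, and apply Lemma~\ref{lem:delete}.
\end{proof}

It remains to choose the fees and the reserves.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The mechanism $M$ was arbitrary, so~\eqref{eq:decomp} and Lemmas~\ref{lem:single}
and~\ref{lem:rest} give
\begin{equation}\label{eq:final}
\OPT(D)\le\frac8c\cdot\EFRev+\frac2c\cdot\Rev^{(s)}(\A)+\frac{27}{2}\cdot\Iso^*.
\end{equation}
If $\EFRev$ or $\Iso^*$ is infinite, Lemma~\ref{lem:entry} or~\ref{lem:reserve} provides
arbitrarily large revenue and we are done. Otherwise, since $\frac89<1-\delta$,
Lemma~\ref{lem:entry} gives fees with
$\Rev^{(s)}(\AEF)\ge\max\{\frac89\EFRev,\Rev^{(s)}(\A)\}$. Lemma~\ref{lem:reserve} gives
reserves with $\Rev^{(s')}(\ARP)\ge\frac{27}{28}\Iso^*$ at every equilibrium $s'$.
Substituting into~\eqref{eq:final} yields the coefficients $(9+2)/c$ and $14$. The
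statement about equilibria is part of Lemma~\ref{lem:entry}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:half}}\label{app:half}

Only the third condition of Definition~\ref{def:eff} needs an argument. Fix $i$, $t_i$
and $S$. Let $y_j$ be the highest opposing bid on item $j$, or $0$ if all opponents
abstain. Let $y'$ be an independent copy of the vector $y$. Suppose that $i$ bids
$y_j'+\varepsilon$ on each $j\in S$ and abstains elsewhere. She wins at least the set
$\{j\in S:y_j'\ge y_j\}$. This set has the same distribution as
$\{j\in S:y_j\ge y_j'\}$, and the union of the two is $S$. By subadditivity, her expected
value is at least $v_i(t_i,S)/2$. In both auctions she pays at most her bids, and each
item raises at least its highest bid. Her expected payment is therefore at most
$\sum_{j\in S}(\E[y_j]+\varepsilon)\le\Rev^{(s)}(\A,S)+m\varepsilon$. Let
$\varepsilon\to0$.\qed

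\section{Missing Proofs in Section~\ref{sec:equilibria}}\label{app:equilibria}

\subsection{Proof of Lemma~\ref{lem:entry}}

Suppose a bid vector gives bidder $i$ expected utility $u$ in $\A$. In $\AEF$, against
the same opposing bids, it gives $\delta u$ if she refuses the fee and $u-(1-\delta)e_i$
if she accepts. The larger of these is strictly increasing in $u$. The two mechanisms
thus have the same best-response bids, and hence the same equilibria.

Accepting is strictly better when $u>e_i$, and at $s$ we have $u=\mu_i(t_i,[m])$. The
fees alone therefore raise at least $(1-\delta)\sum_ie_i\Pr[\mu_i(t_i,[m])>e_i]$, which
exceeds $\gamma$ for a suitable $e$. The choice $e=0$ raises $\Rev^{(s)}(\A)$. Take the
better of the two.\qed

\subsection{Proof of Lemma~\ref{lem:reserve}}

Choose $r$ with $\Iso(r)>\gamma$. We may assume that each $r_{ij}$ is finite and is not
an atom of $V_{ij}$. Indeed, we can approach $r$ from below through such vectors, and the
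functions $x\mapsto\Pr[V_{ij}<x]$ are left-continuous on $(0,\infty]$, so every nonzero
term of $\Iso(r)$ is recovered in the limit.

Fix an equilibrium of $\ARP$. Payments are nonnegative, and a winner pays at least her
reserve. It therefore suffices to show that, almost surely, $i$ wins $j$ whenever $(i,j)$
is isolated.

First, \emph{a best response wins an item with $V_{ij}<r_{ij}$ with probability zero}.
Otherwise the bidder could abstain on $j$ and keep her other bids. Whenever she would
have won $j$, she saves at least $r_{ij}$ and, by subadditivity, loses value at most
$V_{ij}$. In the other outcomes she loses nothing. This is a strict improvement.

Now suppose that, with positive probability, $(i,j)$ is isolated and $i$ does not win
$j$. By the first step, almost surely on this event nobody wins $j$, so everybody
abstains on $j$. Two things follow.
\begin{enumerate}
\item The opponents of $i$ all abstain on $j$ with some probability $q>0$. By
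independence, $q$ does not depend on $t_i$.
\item Some type $t_i$ with $V_{ij}>r_{ij}$, and $V_{ik}<r_{ik}$ for all $k\ne j$, has a
best response that abstains on $j$.
\end{enumerate}
By the first step again, this best response almost surely wins nothing, so its utility is
at most $0$. But a safe bid on $j$ for the bound $r_{ij}$, with abstention elsewhere, has
utility at least $q\,(V_{ij}-r_{ij})>0$. This is a contradiction.\qed

\subsection{A Hard Instance without Safe Bids}

\begin{example}\label{ex:safe}
There are two bidders. Bidder~1 is additive, with $V_{1j}=2^j$ with probability $2^{-j}$
and $V_{1j}=0$ otherwise. Bidder~2 values nothing. Pricing the items separately shows
that $\OPT(D)\ge m$. In $\A_j$ the highest bid wins, and ties favor bidder~1. Nobody
pays, except that a bidder whose opponent abstains pays $2^{m+1}$ for any bid other than
$\perp$.

Bidding $0$ on everything is an equilibrium $s$, and it gives bidder~1 all items for
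free. Thus $\A$ is $1$-efficient at $s$. If her total value is at least $x>0$, then some
item $j$ with $2^j>x/2$ has nonzero value, which has probability at most $4/x$. No entry
fees therefore earn more than $4$ at $s$. For any reserves, universal abstention is an
equilibrium of $\ARP$ with revenue $0$. The inequality of~\cite[Theorem~3.1]{CCW} would
then give $m\le84$, and $m$ is arbitrary.
\end{example}

\end{document}
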